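\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\frakV}{\mathfrak{V}}
\newcommand{\kernel}{\mathfrak{k}}
\newcommand{\leOD}{\leq_{\OD}}
\newcommand{\concat}{{}^\frown}
\newcommand{\announce}[2]{\par\medskip\noindent\textbf{#1} \textit{#2}\par\medskip}

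\begin{document}

\title{Classification of the Cardinalities Below Products of the Reals and an Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\ZF + \AD + \DC_\reals$ and let $\kappa$ be an ordinal. Every $X \subseteq \reals \times \kappa$ splits into a wellorderable set and a set $Z$ with $|\reals \times Z| = |Z|$. The cardinalities of such sets $Z$ are linearly ordered, and $|Z|$ together with the Hartogs number of $X$ is a complete invariant for $|X|$. If $\DC$ or $\AD^+$ also holds, then the cardinalities of these sets $Z$ are wellordered and the cardinalities below $|\reals \times \kappa|$ are well-quasi-ordered.

Assume $\ZF + \AD + V = L(\reals)$. The uncountable cardinalities below $|\reals \times \omega_1|$ which are not above $\omega_1$ are wellordered. Each is the cardinality of a set $\bigsqcup_{r \in \reals} \aleph_{G(r)}^{\HOD_r}$, where $G : \reals \rightarrow \omega_1$ is increasing with respect to relative ordinal definability. Thus the cofinal family of such cardinalities found by Chan and Jackson is the complete list.

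Assume $\ZF + \AD_\reals$. For every $\kappa < \Theta$, the cardinalities below $|\reals \times \kappa|$ are listed explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns an elementary problem of cardinal arithmetic: adding continuum many ordinals. For a function $F : \reals \rightarrow \ON$, let
$$W_F = \bigsqcup_{r \in \reals} F(r) = \{(r,\alpha) : \alpha < F(r)\}.$$
Up to bijection, these sets are the subsets of the products $\reals \times \kappa$ for $\kappa \in \ON$. With the axiom of choice, if $F$ is nowhere zero, then $|W_F|$ is simply the larger of $2^{\aleph_0}$ and $|\sup F|$. Under the axiom of determinacy, $\reals$ and $\omega_1$ are incomparable and no such formula is available. Woodin's perfect set dichotomy shows under $\AD^+$ that a surjective image of $\reals$ is wellorderable or contains a copy of $\reals$ (see \cite{CK}). The reals and the ordinals are therefore the basic examples of sets in this setting, and the subsets of their products are the first sets one would like to classify.

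Woodin \cite{Woodin} showed under $\ZF + \DC + \AD_\reals$ that there are exactly five uncountable cardinalities below $|[\omega_1]^\omega|$, and that the structure below $|[\omega_1]^{<\omega_1}|$ is complicated. Four of the five lie below $|\reals \times \omega_1|$. They are the cardinalities of $\omega_1$, $\reals$, $\reals \sqcup \omega_1$, and $\reals \times \omega_1$. Chan and Jackson \cite{CJ-Applications} proved that $\ZF + \AD_\reals$ suffices for this list of four.

The situation in $L(\reals)$ is very different. Let $\frakV$ be the collection of uncountable cardinalities below $|\reals \times \omega_1|$ which are not above $\omega_1$. Under $\AD_\reals$, its only member is $|\reals|$. In models of $\AD^+$ of the form $L(J,\reals)$ with $J$ a set of ordinals, \cite{CJ-Applications} constructs a strictly increasing map from a Martin measure ultrapower of $\omega_1$ into $\frakV$. It is shown there that the range is cofinal in $\frakV$ and that its first $\omega_1$ members form an initial segment of $\frakV$. This left open whether the range is all of $\frakV$, and even whether $\frakV$ is linearly ordered or wellfounded.

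These problems will be settled here. The classification works for every ordinal $\kappa$ in place of $\omega_1$, and most of it requires neither $\AD^+$ nor any assumption on the form of the universe.

The approach comes from another paper of Chan and Jackson \cite{CJ-Smooth}, which computes the cardinality of certain unions of copies of $\reals$ indexed by an ordinal. There, a lower bound is obtained from a single Turing degree which supplies perfect sets for all the summands at once. The remaining choices are made by the canonical wellorderings of ordinal definable sets, and the wellfounded Martin ultrapower turns information holding on a cone into an ordinal. The same plan will be applied to unions of ordinals indexed by $\reals$.

Say that $F$ is reduced if $\{s \in \reals : F(r) \leq F(s)\}$ is uncountable for every $r \in \reals$. Any $F$ can be made reduced by changing countably many values to $0$. Say that a set $X$ is absorbing if $|\reals \times X| = |X|$. The central result is the following lower bound:

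\announce{Theorem \ref{absorption}}{$(\ZF + \AD + \DC_\reals)$ If $F : \reals \rightarrow \ON$ is reduced, then $W_F$ is absorbing.}

In \cite{CJ-Smooth}, the requirements on the degree collapse to countably many, and so they can be met by intersecting cones. Here there may be uncountably many requirements, and the single real which meets them is a winning strategy. The game adapts Harrington's method for making Wadge reductions injective (see \cite{Steel-Isomorphisms}). The strategies of the opposing player are defeated by a version, for arbitrary $\sigma$-ideals, of Steel's theorem on bounded norms \cite{Steel-Closure}. Both tools are proved in Section \ref{domination section}.

It follows that the absorbing cardinalities behave like a second sequence of alephs, and that two invariants decide every comparison. Let $\aleph(X)$ be the least ordinal which does not inject into $X$.

\announce{Theorem \ref{absorbing wellordered}}{$(\ZF + \AD + \DC_\reals)$ Let $\kappa \in \ON$. The absorbing cardinalities below $|\reals \times \kappa|$ are linearly ordered. The sum and the product of two nonzero ones are equal to their maximum. If $\DC$ or $\AD^+$ holds, then they are wellordered.}

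\announce{Theorem \ref{classification}}{$(\ZF + \AD + \DC_\reals)$ Let $\kappa \in \ON$. For each $X \subseteq \reals \times \kappa$, there is a largest absorbing cardinality $\kernel(X)$ below $|X|$, and $|X| = |\lambda| + \kernel(X)$ for some ordinal $\lambda$. For all $X,Y \subseteq \reals \times \kappa$, $|X| \leq |Y|$ if and only if $\aleph(X) \leq \aleph(Y)$ and $\kernel(X) \leq \kernel(Y)$. If $\DC$ or $\AD^+$ holds, then the cardinalities below $|\reals \times \kappa|$ are well-quasi-ordered.}

It remains to name the absorbing cardinalities, and this does depend on the model. In $L(J,\reals)$, they correspond to cardinals of the models $\HOD_{J,x}$ modulo cones (Theorem \ref{local classification}). For $\kappa = \omega_1$, one obtains the solution to the problem described above:

\announce{Theorem \ref{structure of V}}{Assume $\ZF + \AD + \DC_\reals + V = L(J,\reals)$, where $J$ is a set of ordinals. Then $\frakV$ is wellordered and is isomorphic to the ultrapower of $\omega_1$ by the cone measure on the $J$-degrees. Every member of $\frakV$ is the cardinality of $\bigsqcup_{r \in \reals} \aleph_{G(r)}^{\HOD_{J,r}}$ for some $J$-increasing $G : \reals \rightarrow \omega_1$.}

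The final section treats $\AD_\reals$ and extends the list of four cardinalities to every $\kappa < \Theta$. Besides the products $\reals \times \lambda$, there is exactly one further nonzero absorbing cardinality for each limit cardinal of uncountable cofinality (Theorem \ref{uniformization classification}).

\section{Basics}\label{basics}

Throughout, $\reals$ is ${}^\omega 2$. The interleaving join $x \oplus y$ gives a homeomorphism of $\reals^2$ with $\reals$, and $x \oplus y \oplus z$ means $(x \oplus y) \oplus z$. One writes $|X| \leq |Y|$, and says that $|X|$ is below $|Y|$, if $X$ injects into $Y$. One writes $X \approx Y$ if there is a bijection. The Cantor--Schr\"oder--Bernstein theorem will be used without mention. A set is analytic if it is the projection of a closed set along ${}^\omega\omega$. The next fact collects standard consequences of determinacy (see \cite{Moschovakis} and \cite{Jackson}).

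\begin{fact}\label{standard facts}
$(\ZF + \AD)$ Countable choice for sets of reals, $\AC^\reals_\omega$, holds. Every uncountable set of reals contains the range of a continuous injection of $\reals$ into $\reals$. Every wellorderable set of reals is countable. The cardinal $\omega_1$ is regular, and it is inaccessible in every inner model of $\ZFC$. Every Turing invariant set of reals contains or is disjoint from a Turing cone.
\end{fact}

In particular, a wellorderable subset of $\reals \times \kappa$ has countable projection to $\reals$.

\begin{definition}\label{degrees}
Let $S$ be a set of ordinals. For $x,y \in \reals$, let $x \leq_S y$ mean that $x \in \OD_{S,y}$. This is a preorder extending Turing reducibility. Its equivalence classes are the $S$-degrees. An $S$-cone is a set of the form $\{x : z \leq_S x\}$. When $S = \emptyset$, one writes $\leOD$ and speaks of $\OD$-degrees and $\OD$-cones.

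A set of reals or a function on $\reals$ is $S$-invariant if it respects $S$-degrees. A function $f : \reals \rightarrow \ON$ is $S$-increasing if $x \leq_S y$ implies $f(x) \leq f(y)$.
\end{definition}

The class $\OD_{S,x}$ has a canonical wellordering which is uniformly definable from $S$ and $x$. Thus one can select an element from each nonempty set of the form $A \cap \OD_{S,x}$, uniformly in $x$ and $A$.

\begin{fact}\label{cones}
$(\ZF + \AD)$ Let $S$ be a set of ordinals.

(1) Every $S$-invariant set of reals contains or is disjoint from an $S$-cone.

(2) If each of countably many sets contains an $S$-cone, then so does their intersection.

(3) Every $S$-invariant $f : \reals \rightarrow \ON$ agrees on an $S$-cone with an $S$-increasing function $f' \leq f$.
\end{fact}

\begin{proof}
An $S$-invariant set is Turing invariant. If it contains the Turing cone above $z$, then it contains the $S$-cone above $z$, because $x$ and $x \oplus z$ have the same $S$-degree whenever $z \leq_S x$. This proves (1). For (2), choose bases for the cones by $\AC^\reals_\omega$ and take their join.

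For (3), let $f'(x) = \min\{f(y) : x \leq_S y\}$. This function is $S$-increasing. Given $x$, take $y \geq_S x$ with $f(y) = f'(x)$. Then $f(y) = f'(x) \leq f'(y) \leq f(y)$. So the $S$-invariant set on which $f$ and $f'$ agree meets every $S$-cone. By (1), it contains one.
\end{proof}

\begin{fact}\label{wellfounded ultrapower}
Assume $\ZF + \AD + \DC$ or $\ZF + \AD^+$. Let $\kappa \in \ON$. The relation ``$f(x) < g(x)$ on a Turing cone of $x$'' is wellfounded on the Turing invariant functions from $\reals$ to $\kappa + 1$.
\end{fact}

\begin{proof}
Under $\DC$, a failure gives an infinite descending sequence of functions. Evaluating them at a real in all of the countably many relevant cones gives a descending sequence of ordinals. Under $\AD^+$, this is a theorem of Woodin (\cite{CK} Section 2.2).
\end{proof}

\begin{definition}\label{reduced and absorbing}
For $F : \reals \rightarrow \ON$, let $W_F = \{(r,\alpha) : r \in \reals \wedge \alpha < F(r)\}$. The function $F$ is reduced if $\{s \in \reals : F(r) \leq F(s)\}$ is uncountable for all $r \in \reals$.

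A set $X$, or its cardinality, is absorbing if $\reals \times X \approx X$. The empty set is absorbing, and every other absorbing set contains a copy of $\reals$.
\end{definition}

\begin{fact}\label{decomposition}
$(\ZF)$ Let $X \subseteq \reals \times \kappa$. There are an ordinal $\lambda$ and a reduced $F : \reals \rightarrow \kappa + 1$ such that $X \approx \lambda \sqcup W_F$.
\end{fact}

\begin{proof}
Let $G(r)$ be the ordertype of the section $X_r$. Collapsing each section shows that $X \approx W_G$. Let $\gamma$ be least such that $C = \{r : G(r) \geq \gamma\}$ is countable, and note that $\gamma > 0$. Let $F$ be $0$ on $C$ and equal to $G$ elsewhere. The set $W_G \setminus W_F \subseteq C \times \kappa$ is wellorderable. For each $r$, one has $F(r) < \gamma$. Hence $\{s \notin C : F(r) \leq G(s)\}$ is uncountable, and $F$ is reduced.
\end{proof}

\begin{fact}\label{absorb omega}
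$(\ZF + \AD)$ If $F$ is reduced, then $\omega \times W_F \approx W_F$.
\end{fact}

\begin{proof}
One may assume that $F$ is not identically $0$. If $F$ takes only finite values, then $W_F \subseteq \reals \times \omega$, and $\reals$ injects into $W_F$ by the perfect set property. So $W_F \approx \reals$, and the result is clear.

Otherwise $P = \{r : F(r) \geq \omega\}$ is uncountable. Let $W' = \{(r,\alpha) \in W_F : r \in P\}$. Using the $<_L$-least bijection of $\omega \times F(r)$ with $F(r)$ for each $r \in P$, one has $\omega \times W' \approx W'$. Also $|W_F \setminus W'| \leq |\reals \times \omega| = |\reals| \leq |W'|$. Therefore $|\omega \times W_F| \leq |\omega \times 2 \times W'| = |W'| \leq |W_F|$.
\end{proof}

\section{Injective Domination and Boundedness}\label{domination section}

Let $F$ be reduced. To inject $\reals \times W_F$ into $W_F$, one would like to send each pair of reals $(y,u)$ injectively to a real $r$ with $F(u) \leq F(r)$. For a fixed $u$, there is a perfect set of suitable $r$. However, one cannot choose a perfect set for each value of $F$. For instance, if $F : \reals \rightarrow \omega_1$ is unbounded, then the leftmost points of these perfect sets would form an uncountable wellorderable set of reals. This section proves the two facts which replace that choice.

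The first uses a game in which Player 1 may delay an intended move by playing filler. The filler forces the responses of Player 2 to split. This device is due to Harrington, who used it for Wadge reductions (see \cite{Steel-Isomorphisms}).

\begin{fact}\label{injective domination}
$(\ZF + \AD)$ Let $F : \reals \rightarrow \ON$ be reduced, $A \subseteq \reals$, and $h : A \rightarrow \ON$. At least one of the following holds.

(i) There are a real $\sigma$ and a function $g : \reals \rightarrow A$ with analytic range such that for all $r \in \reals$, $g(r) \leOD r \oplus \sigma$ and $F(r) < h(g(r))$.

(ii) There is a continuous injection $\iota : \reals \rightarrow \reals$ such that $h(y) \leq F(\iota(y))$ for all $y \in A$.
\end{fact}

\begin{proof}
Define $d : {}^\omega 4 \rightarrow \reals$ as follows. If $p$ has infinitely many entries in $\{2,3\}$, then list these entries in order and subtract $2$ from each to obtain $d(p)$. Otherwise, $d(p)$ is the tail of $p$ following its last entry in $\{2,3\}$, or all of $p$ if there is no such entry. The map $d$ is arithmetical.

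In the game, Player 1 and Player 2 alternate moves to produce $p \in {}^\omega 4$ and $r \in \reals$, respectively. Player 1 wins if and only if $d(p) \in A$ and $F(r) < h(d(p))$.

Suppose $\sigma$ is a winning strategy for Player 1, coded as a real. Let $g(r) = d(p)$, where $p$ is the play of $\sigma$ against $r$. Then $g$ is arithmetical in $\sigma$, and so (i) holds.

Suppose $\tau$ is a winning strategy for Player 2. For a finite or infinite sequence $p$ of moves of Player 1, let $\tau(p)$ be the sequence of responses. Thus
\begin{equation}\label{tau wins}
d(p) \in A \ \Rightarrow \ h(d(p)) \leq F(\tau(p)).
\end{equation}
Call $s \in {}^{<\omega}4$ clean if it is empty or ends with $2$ or $3$. If $s$ is clean and $y \in \reals$, then $d(s \concat y) = y$.

(Case I) There are a clean $s$ and a real $r_0$ such that $\tau(s \concat y) = r_0$ for all $y \in \reals$.

By (\ref{tau wins}), $h(y) \leq F(r_0)$ for all $y \in A$. Since $F$ is reduced, there is a continuous injection of $\reals$ into $\{r : F(r_0) \leq F(r)\}$. It witnesses (ii).

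(Case II) Case I fails.

For each clean $s$, there are $a^s_0, a^s_1 \in {}^{<\omega}2$ such that $\tau(s \concat a^s_0)$ and $\tau(s \concat a^s_1)$ are incompatible. Take the first such pair in a fixed enumeration. Define clean sequences $s_t$ for $t \in {}^{<\omega}2$ by
$$s_\emptyset = \emptyset, \qquad s_{t \concat i} = s_t \concat a_i^{s_t} \concat \langle 2 + i \rangle.$$
Let $e(y) = \bigcup_{n \in \omega} s_{y \upharpoonright n}$ and $\iota(y) = \tau(e(y))$. The map $\iota$ is continuous. If $y \neq y'$ and $t$ is their longest common initial segment, then $\iota(y)$ and $\iota(y')$ extend the incompatible sequences $\tau(s_t \concat a_0^{s_t})$ and $\tau(s_t \concat a_1^{s_t})$ in some order. So $\iota$ is injective. Finally, $d(e(y)) = y$, and (\ref{tau wins}) gives (ii).
\end{proof}

The second fact will be used to rule out alternative (i). Steel \cite{Steel-Closure} proved that every ordinal below $\Theta$ of uncountable cofinality is the length of a norm which is bounded on the analytic subsets of its domain (see also \cite{Jackson}). That statement follows from the next fact when $\ideal$ is the ideal of sets on which $F$ is bounded. A different ideal will be needed here.

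\begin{fact}\label{boundedness}
$(\ZF + \DC_\reals)$ Let $F : \reals \rightarrow \ON$. Let $\ideal$ be a $\sigma$-ideal on $\reals$ with $\reals \notin \ideal$. There is an analytic set $B \notin \ideal$ with the following property: if $R \subseteq \reals \times B$ is analytic and $F(u) < F(v)$ for all $(u,v) \in R$, then $\dom(R) = \{u : (\exists v) R(u,v)\}$ belongs to $\ideal$.
\end{fact}

\begin{proof}
Suppose there is no such $B$. One will construct closed sets $C_n \subseteq (\reals \times {}^\omega\omega)^{n + 1}$, whose elements are written $\langle (u_i,w_i) : i \leq n \rangle$, with the following properties.

(1) The set $B_n$ of coordinates $u_n$ of elements of $C_n$ is not in $\ideal$.

(2) Deleting the last pair from an element of $C_{n + 1}$ gives an element of $C_n$.

(3) For each $i \leq n$, all elements of $C_n$ have the same $u_i \upharpoonright n$ and the same $w_i \upharpoonright n$.

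(4) Every element of $C_n$ satisfies $F(u_0) > \dots > F(u_n)$.

Let $C_0 = \reals \times {}^\omega\omega$. Suppose $C_n$ is given. The set $B_n$ is analytic and not in $\ideal$. So there is an analytic $R \subseteq \reals \times B_n$ such that $F(u) < F(v)$ for all $(u,v) \in R$ and $\dom(R) \notin \ideal$. Let $D \subseteq \reals \times \reals \times {}^\omega\omega$ be a closed set projecting to $R$. Let
$$C' = \{\langle (u_i,w_i) : i \leq n + 1 \rangle : \langle (u_i,w_i) : i \leq n \rangle \in C_n \wedge (u_{n + 1},u_n,w_{n + 1}) \in D\}.$$
The set $C'$ is closed. Since $R \subseteq \reals \times B_n$, the set of coordinates $u_{n + 1}$ of elements of $C'$ is exactly $\dom(R)$. Partition $C'$ into countably many closed pieces according to the first $n + 1$ digits of all the coordinates. Since $\ideal$ is a $\sigma$-ideal, some piece satisfies (1). Any such piece can serve as $C_{n + 1}$. Closed sets are coded by reals, so $\DC_\reals$ produces the whole sequence.

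Each $C_n$ is nonempty by (1). By (2) and (3), for each $i$ the digits fixed by the sets $C_n$ cohere to determine a pair $(u_i^*,w_i^*)$. Fix $n$. For every $m \geq n$, restricting an element of $C_m$ gives an element of $C_n$ which agrees with $\langle (u_i^*,w_i^*) : i \leq n \rangle$ on the first $m$ digits of each coordinate. As $C_n$ is closed, $\langle (u_i^*,w_i^*) : i \leq n \rangle \in C_n$. By (4), $\langle F(u_i^*) : i \in \omega \rangle$ is a descending sequence of ordinals. This is impossible.
\end{proof}

\section{Absorption of the Reals}\label{absorption section}

The ideal in the next proof consists of the sets on which $F$ is bounded from the point of view of $\OD_x$, for a cone of $x$. If this ideal is improper or is not countably additive, then countably many applications of Fact \ref{injective domination} suffice. Otherwise, Fact \ref{boundedness} allows one application to do all the work. No definability assumption is made on $F$.

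\begin{theorem}\label{absorption}
$(\ZF + \AD + \DC_\reals)$ If $F : \reals \rightarrow \ON$ is reduced, then $W_F$ is absorbing.
\end{theorem}

\begin{proof}
It suffices to find injections $j_n : \reals \times \reals \rightarrow \reals$, for $n \in \omega$, such that
\begin{equation}\label{goal}
(\forall y,u \in \reals)(\exists n \in \omega)\big(F(u) \leq F(j_n(y,u))\big).
\end{equation}
Indeed, given $y \in \reals$ and $(u,\alpha) \in W_F$, take the least such $n$ and send $(y,(u,\alpha))$ to $(n,(j_n(y,u),\alpha))$. This is an injection of $\reals \times W_F$ into $\omega \times W_F$, and Fact \ref{absorb omega} applies.

Say that $B \subseteq \reals$ is bounded at $x \in \reals$ if there is an $r \leOD x$ such that $F(v) \leq F(r)$ for all $v \in B$ with $v \leOD x$. This depends only on the $\OD$-degree of $x$. Let $\ideal$ be the collection of sets which are bounded at every $x$ in some $\OD$-cone. It contains $\emptyset$ and is closed under subsets. By Fact \ref{cones}, if $B \notin \ideal$, then for all $x$ in some $\OD$-cone,
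\begin{equation}\label{unbounded}
(\forall u \leOD x)(\exists v \in B)\big(v \leOD x \wedge F(u) < F(v)\big).
\end{equation}

(Case I) Either $\reals \in \ideal$ or $\ideal$ is not closed under countable unions.

There are a sequence $\langle B_n : n \in \omega \rangle$ and a real $z$ such that the following hold whenever $z \leOD x$.

(a) Each $B_n$ is bounded at $x$.

(b) For each $u \leOD x$, there are $n \in \omega$ and $v \in B_n$ with $v \leOD x$ and $F(u) \leq F(v)$.

\noindent If $\reals \in \ideal$, take $B_n = \reals$ for all $n$. Otherwise, take sets $B_n \in \ideal$ whose union is not in $\ideal$, apply (\ref{unbounded}) to the union, and intersect the countably many cones.

For every $x \in \reals$, let $h_n(x) = \sup\{F(v) : v \in B_n \wedge v \leOD x\}$. Note that $y \leOD x$ implies $h_n(y) \leq h_n(x)$. Apply Fact \ref{injective domination} with $A = \reals$ and $h = h_n$. Suppose $\sigma$ and $g$ witness alternative (i), and let $x = z \oplus \sigma$. By (a), there is an $r \leOD x$ with $h_n(x) \leq F(r)$. Since $g(r) \leOD r \oplus \sigma \leOD x$, one has
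$$F(r) < h_n(g(r)) \leq h_n(x) \leq F(r),$$
which is impossible. So alternative (ii) holds for every $n$.

Continuous functions are coded by reals. By $\AC^\reals_\omega$, there is a sequence of injections $\iota_n$ with $h_n(x) \leq F(\iota_n(x))$ for all $x \in \reals$. Let $j_n(y,u) = \iota_n(y \oplus u \oplus z)$. Given $y$ and $u$, apply (b) to $x = y \oplus u \oplus z$. It gives an $n$ with $F(u) \leq h_n(x) \leq F(j_n(y,u))$. This proves (\ref{goal}).

(Case II) $\ideal$ is a $\sigma$-ideal and $\reals \notin \ideal$.

Let $B \notin \ideal$ be given by Fact \ref{boundedness}. Define
$$A = \{u \oplus v \oplus y : u,y \in \reals \wedge v \in B \wedge F(u) < F(v)\}, \qquad h(u \oplus v \oplus y) = F(u).$$

Claim: Alternative (i) of Fact \ref{injective domination} fails for $A$ and $h$.

Suppose $\sigma$ and $g$ witness it. Write $g(r) = u_r \oplus v_r \oplus y_r$, so that $F(r) < F(u_r)$ for all $r$. The set $R = \{(u_r,v_r) : r \in \reals\}$ is an analytic subset of $\reals \times B$, and $F(u) < F(v)$ for all $(u,v) \in R$. By the choice of $B$, $\dom(R) \in \ideal$. So $\dom(R)$ is bounded at some $x$ with $\sigma \leOD x$. Let $r \leOD x$ witness this. Then $u_r \in \dom(R)$ and $u_r \leOD r \oplus \sigma \leOD x$. Hence $F(u_r) \leq F(r)$. This contradiction proves the claim.

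Therefore there is an injection $\iota : \reals \rightarrow \reals$ such that $F(u) \leq F(\iota(u \oplus v \oplus y))$ whenever $v \in B$ and $F(u) < F(v)$. Since $B \notin \ideal$, there is a real $z$ such that (\ref{unbounded}) holds whenever $z \leOD x$. Given $y$ and $u$, let $x = y \oplus u \oplus z$. Let $v(y,u)$ be the least $v \in B \cap \OD_x$ with $F(u) < F(v)$, according to the canonical wellordering of $\OD_x$. Define
$$j(y,u) = \iota(u \oplus v(y,u) \oplus y).$$
Then $j$ is injective and $F(u) \leq F(j(y,u))$ for all $y$ and $u$. Taking $j_n = j$ for all $n$ gives (\ref{goal}).
\end{proof}

The converse is immediate. Suppose $X$ is absorbing and $|X| \leq |\reals \times \kappa|$. Then $X \approx W_G$ for some $G : \reals \rightarrow \kappa + 1$. The function $F(y \oplus r) = G(r)$ is reduced, and $X \approx \reals \times W_G \approx W_F$. So the absorbing cardinalities below $|\reals \times \kappa|$ are exactly the $|W_F|$ for reduced $F : \reals \rightarrow \kappa + 1$.

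\section{Comparison of Cardinalities}\label{comparison section}

Absorption allows a reduced function to be replaced by an invariant one, and invariant functions can be compared on a cone. For $F : \reals \rightarrow \ON$, define
$$F^*(x) = \sup\{F(r) : r \leOD x\}.$$

\begin{fact}\label{star}
$(\ZF + \AD + \DC_\reals)$ Let $F$ and $G$ be reduced. Then $W_G \approx W_{G^*}$. If $F^*(x) \leq G^*(x)$ on an $\OD$-cone of $x$, then $|W_F| \leq |W_G|$.
\end{fact}

\begin{proof}
Clearly $W_G \subseteq W_{G^*}$. Given $(x,\alpha) \in W_{G^*}$, let $r$ be the least real with $\alpha < G(r)$ in the canonical wellordering of $\OD_x$. The map $(x,\alpha) \mapsto (x,(r,\alpha))$ injects $W_{G^*}$ into $\reals \times W_G$. By Theorem \ref{absorption}, $W_G \approx W_{G^*}$.

If $F^* \leq G^*$ on the $\OD$-cone above $z$, then $F(r) \leq F^*(r \oplus z) \leq G^*(r \oplus z)$ for every $r$. So $(r,\alpha) \mapsto (r \oplus z,\alpha)$ injects $W_F$ into $W_{G^*}$.
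\end{proof}

\begin{theorem}\label{absorbing wellordered}
$(\ZF + \AD + \DC_\reals)$ Let $\kappa \in \ON$. The absorbing cardinalities below $|\reals \times \kappa|$ are linearly ordered. The sum and the product of two nonzero ones are equal to their maximum. If $\DC$ or $\AD^+$ holds, then they are wellordered.
\end{theorem}

\begin{proof}
Let $F, G : \reals \rightarrow \kappa + 1$ be reduced. By Fact \ref{cones}, one of $F^* \leq G^*$ and $G^* \leq F^*$ holds on an $\OD$-cone. So $|W_F|$ and $|W_G|$ are comparable by Fact \ref{star}.

Suppose $0 < |W_F| \leq |W_G|$. Then $|W_G| \leq |W_F \sqcup W_G| \leq |\omega \times W_G| = |W_G|$. For the product, it is enough to inject $W_G \times W_G$ into $\omega \times W_{G^*}$. For each ordinal $\gamma$, let $p_\gamma$ be the $<_L$-least injection of $\gamma \times \gamma$ into $\omega \times \gamma$. Given $(r,\alpha)$ and $(s,\beta)$ in $W_G$, let $\gamma = G^*(r \oplus s)$ and $(n,\xi) = p_\gamma(\alpha,\beta)$. Sending this pair of points to $(n,(r \oplus s,\xi))$ is injective.

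Now assume $\DC$ or $\AD^+$. Let $\mathcal{A}$ be a nonempty collection of absorbing cardinalities below $|\reals \times \kappa|$. Among the reduced $F : \reals \rightarrow \kappa + 1$ with $|W_F| \in \mathcal{A}$, take one for which $F^*$ is minimal in the sense of Fact \ref{wellfounded ultrapower}. For any other such $G$, the inequality $G^* < F^*$ does not hold on a Turing cone. By Fact \ref{cones}, $F^* \leq G^*$ holds on an $\OD$-cone. Hence $|W_F|$ is the least member of $\mathcal{A}$.
\end{proof}

\begin{theorem}\label{classification}
$(\ZF + \AD + \DC_\reals)$ Let $\kappa \in \ON$. For each $X \subseteq \reals \times \kappa$, there is a largest absorbing cardinality $\kernel(X)$ below $|X|$, and $|X| = |\lambda| + \kernel(X)$ for some ordinal $\lambda$. For all $X,Y \subseteq \reals \times \kappa$,
$$|X| \leq |Y| \ \Leftrightarrow \ \aleph(X) \leq \aleph(Y) \wedge \kernel(X) \leq \kernel(Y).$$
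If $\DC$ or $\AD^+$ holds, then the cardinalities below $|\reals \times \kappa|$ are well-quasi-ordered.
\end{theorem}

\begin{proof}
By Fact \ref{decomposition} and Theorem \ref{absorption}, $X \approx \lambda \sqcup Z$ for some ordinal $\lambda$ and some absorbing $Z$.

Claim: For any such decomposition, $|Z|$ is the largest absorbing cardinality below $|X|$.

Let $U$ be absorbing with $|U| \leq |X|$. There is an injection $\Phi : \reals \times U \rightarrow \lambda \sqcup Z$. The set of $y \in \reals$ such that $\Phi(y,a) \in \lambda$ for some $a \in U$ is the image of a subset of $\lambda$. It is therefore wellorderable, and hence countable. If $y$ is outside this set, then $a \mapsto \Phi(y,a)$ injects $U$ into $Z$. This proves the claim, so $\kernel(X) = |Z|$.

The forward direction of the equivalence is now clear. For the other direction, $\lambda < \aleph(X) \leq \aleph(Y)$ shows that $\lambda$ injects into $Y$, and $\kernel(X) \leq \kernel(Y)$ shows that $Z$ injects into $Y$. If $Z = \emptyset$, there is nothing more to prove. Otherwise, $Y \approx \lambda' \sqcup Z'$ for an ordinal $\lambda'$ and a nonempty absorbing $Z'$. One has $Z' \sqcup Z' \approx Z'$. Moreover, $\lambda' \sqcup \lambda'$ is in bijection with $\lambda'$ if $\lambda'$ is infinite, and it injects into $Z'$ if $\lambda'$ is finite. In either case $Y \sqcup Y \approx Y$. Thus $|X| = |\lambda \sqcup Z| \leq |Y \sqcup Y| = |Y|$.

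Under $\DC$ or $\AD^+$, Theorem \ref{absorbing wellordered} shows that $|X| \mapsto (\aleph(X),\kernel(X))$ is an order embedding into a product of two wellorderings. Such a product is well-quasi-ordered.
\end{proof}

Recall that $\frakV$ is the collection of uncountable cardinalities below $|\reals \times \omega_1|$ which are not above $\omega_1$.

\begin{corollary}\label{below R times omega1}
$(\ZF + \AD + \DC_\reals)$ The members of $\frakV$ are exactly the nonzero absorbing cardinalities strictly below $|\reals \times \omega_1|$. So $\frakV$ is linearly ordered, and it is wellordered if $\DC$ or $\AD^+$ holds. The uncountable cardinalities below $|\reals \times \omega_1|$ are, without repetition,
$$\omega_1, \qquad \mathfrak{a} \ \ (\mathfrak{a} \in \frakV), \qquad \mathfrak{a} + \omega_1 \ \ (\mathfrak{a} \in \frakV), \qquad |\reals \times \omega_1|.$$
\end{corollary}

\begin{proof}
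If $Z$ is absorbing and $\omega_1 \leq |Z|$, then $|\reals \times \omega_1| \leq |\reals \times Z| = |Z|$. So every nonzero absorbing cardinality strictly below $|\reals \times \omega_1|$ is in $\frakV$.

Let $X \subseteq \reals \times \omega_1$ be uncountable, and write $X \approx \lambda \sqcup Z$ with $Z$ absorbing. Wellorderable subsets of $\reals \times \omega_1$ have countable projection, so $|\lambda| \leq \omega_1$. If $Z = \emptyset$, then $|X| = \omega_1$. If $Z \neq \emptyset$ and $\lambda$ is countable, then $X \approx Z$. In particular, every member of $\frakV$ is absorbing. In the remaining case, $|X| = |Z| + \omega_1$, which is $|\reals \times \omega_1|$ unless $|Z| \in \frakV$. The listed cardinalities are distinguished by the invariants $\aleph$ and $\kernel$.
\end{proof}

In natural models of $\AD^+$, one does not need to be given wellorderings of the summands. The next argument is the one used for wellorderable section uniformization in \cite{CJ-Smooth} Section 3.

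\begin{corollary}\label{unions of wellorderable sets}
Assume $\ZF + \AD^+ + V = L(\mathscr{P}(\reals))$. If $\langle X_r : r \in \reals \rangle$ is a family of wellorderable sets, then $\bigsqcup_{r \in \reals} X_r \approx W_F$ for some $F : \reals \rightarrow \ON$. Hence Theorem \ref{classification} classifies all such unions.
\end{corollary}

\begin{proof}
Two facts about these models are needed (\cite{CK}; see \cite{CJ-Smooth} Sections 2 and 3). Every set is ordinal definable from a set of ordinals. Also, if $T$ is a set of ordinals, then every $\OD_T$ set into which $\reals$ does not inject is a subset of $\OD_T$.

Let the family be $\OD_S$. Then $X_r \subseteq \OD_{S,r}$ for each $r$. Let $F(r)$ be the ordertype of $X_r$ under the canonical wellordering of $\OD_{S,r}$.
\end{proof}

\section{Absorbing Cardinalities in $L(J,\reals)$}\label{local section}

Throughout this section, assume $\ZF + \AD + \DC_\reals + V = L(J,\reals)$, where $J$ is a set of ordinals. Then $\DC$ holds, and every set is $\OD_{J,z}$ for some real $z$. This includes the theory $\ZF + \AD + V = L(\reals)$, which implies $\DC$ by Kechris \cite{Kechris}.

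``Almost everywhere'' will mean on a $J$-cone. Let $H_x = \HOD_{J,x}$. This is an inner model of $\ZFC$ whose reals are the $r \leq_J x$. Let $\mathfrak{c}_x = (2^{\aleph_0})^{H_x}$. The idea of measuring a set by the cardinalities of its traces on these models, and of using increasing representatives, is taken from \cite{CJ-Applications}. Theorem \ref{absorption} is what makes this measurement a complete invariant.

\begin{definition}\label{local cardinal}
For $X \subseteq \reals \times \kappa$, let $N_X(x) = |X \cap H_x|^{H_x}$ if $X \cap H_x \in H_x$, and let $N_X(x) = 0$ otherwise. The function $N_X$ is $J$-invariant. If $X$ is $\OD_{J,z}$, then the first clause applies whenever $z \leq_J x$.

A local cardinal is a $J$-increasing function $K : \reals \rightarrow \ON$ such that almost everywhere, $K(x)$ is a cardinal of $H_x$ and $K(x) \geq \mathfrak{c}_x$.
\end{definition}

\begin{fact}\label{trace comparison}
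Let $X,Y \subseteq \reals \times \kappa$. If $|X| \leq |Y|$, then $N_X \leq N_Y$ almost everywhere. If $N_X \leq N_Y$ almost everywhere, then $|X| \leq |\reals \times Y|$.
\end{fact}

\begin{proof}
Let $\Phi : X \rightarrow Y$ be an injection, and let $z$ be such that $X$, $Y$, and $\Phi$ are $\OD_{J,z}$. If $z \leq_J x$, then the restriction of $\Phi$ to $X \cap H_x$ belongs to $H_x$ and maps into $Y \cap H_x$. This proves the first statement.

For the second, let $z$ be such that $X$ and $Y$ are $\OD_{J,z}$ and $N_X(x) \leq N_Y(x)$ whenever $z \leq_J x$. For such $x$, let $b_x$ be the least injection of $X \cap H_x$ into $Y \cap H_x$ in the canonical wellordering of $\OD_{J,x}$. Then
$$(r,\alpha) \mapsto (r \oplus z, b_{r \oplus z}(r,\alpha))$$
is an injection of $X$ into $\reals \times Y$.
\end{proof}

\begin{theorem}\label{local classification}
Assume $\ZF + \AD + \DC_\reals + V = L(J,\reals)$. A nonempty set $X \subseteq \reals \times \kappa$ is absorbing if and only if $X \approx W_K$ for some local cardinal $K$. For local cardinals $K$ and $K'$, $|W_K| \leq |W_{K'}|$ if and only if $K \leq K'$ almost everywhere.
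\end{theorem}

\begin{proof}
Let $K$ be a local cardinal. Since $K$ is $J$-increasing and cones are uncountable, $K$ is reduced. By Theorem \ref{absorption}, $W_K$ is absorbing. For every $x$,
$$\{x\} \times K(x) \subseteq W_K \cap H_x \subseteq (\reals \cap H_x) \times K(x).$$
Almost everywhere, $W_K \cap H_x \in H_x$ and both outer sets have cardinality $K(x)$ in $H_x$. So $N_{W_K} = K$ almost everywhere. The statement about $K$ and $K'$ now follows from Fact \ref{trace comparison} and the fact that $W_{K'}$ is absorbing.

Let $X$ be nonempty and absorbing. Then $\reals \times \{0\}$ injects into $X$, so $N_X(x) \geq \mathfrak{c}_x$ almost everywhere. By Fact \ref{cones}, $N_X$ agrees almost everywhere with a $J$-increasing function $K$, which is then a local cardinal. Thus $N_X = N_{W_K}$ almost everywhere. Since $X$ and $W_K$ are both absorbing, Fact \ref{trace comparison} gives $X \approx W_K$.
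\end{proof}

The ultrapower of $\omega_1$ by the cone measure on the $J$-degrees consists of the $J$-invariant functions from $\reals$ to $\omega_1$, identified and ordered almost everywhere.

\begin{theorem}\label{structure of V}
Assume $\ZF + \AD + \DC_\reals + V = L(J,\reals)$, where $J$ is a set of ordinals. Then $\frakV$ is wellordered and is isomorphic to the ultrapower of $\omega_1$ by the cone measure on the $J$-degrees. Every member of $\frakV$ is the cardinality of $\bigsqcup_{r \in \reals} \aleph_{G(r)}^{\HOD_{J,r}}$ for some $J$-increasing $G : \reals \rightarrow \omega_1$.
\end{theorem}

\begin{proof}
By Corollary \ref{below R times omega1}, $\frakV$ is wellordered and its members are absorbing. Let $K$ be a local cardinal. If some value of $K$ is uncountable, then $\omega_1$ injects into $W_K$. If all values are countable, then every wellorderable subset of $W_K$ has countable projection, and so is countable by the regularity of $\omega_1$. By Theorem \ref{local classification}, $\frakV$ is therefore isomorphic to the collection of local cardinals $K : \reals \rightarrow \omega_1$, ordered almost everywhere.

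Since $\omega_1$ is inaccessible in $H_x$, the cardinals of $H_x$ in the interval $[\mathfrak{c}_x,\omega_1)$ have ordertype $\omega_1$. Let $e_x$ enumerate them in increasing order. Note that $e_x$ depends only on the $J$-degree of $x$. Send a $J$-invariant $f : \reals \rightarrow \omega_1$ to the function $x \mapsto e_x(f(x))$. By Fact \ref{cones}(3), this function agrees almost everywhere with a local cardinal taking values in $\omega_1$. Every such local cardinal arises in this way, and the correspondence preserves and reflects the almost everywhere order. This gives the isomorphism.

Finally, let $K : \reals \rightarrow \omega_1$ be a local cardinal. There is a $J$-invariant $G : \reals \rightarrow \omega_1$ with $K(x) = \aleph^{H_x}_{G(x)}$ almost everywhere. By Fact \ref{cones}(3), one may take $G$ to be $J$-increasing. As $x \leq_J y$ implies $H_x \subseteq H_y$, the function $K'(x) = \aleph^{H_x}_{G(x)}$ is also $J$-increasing. So $K'$ is a local cardinal which agrees with $K$ almost everywhere, and $W_K \approx W_{K'}$.
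\end{proof}

The unions in Theorem \ref{structure of V} are the sets considered in \cite{CJ-Applications}, where $\HOD_{J,r}$ is presented, by a theorem of Woodin, as $L[\mathbb{X},r]$ for a fixed set of ordinals $\mathbb{X}$. Hence the family constructed there is all of $\frakV$. By Corollary \ref{below R times omega1}, the whole structure of uncountable cardinalities below $|\reals \times \omega_1|$ consists of this wellordered chain, a second copy of it obtained by adding $\omega_1$, and the two cardinalities $\omega_1$ and $|\reals \times \omega_1|$.

\section{Absorbing Cardinalities Under Uniformization}\label{uniformization section}

Uniformization is the statement that every relation on $\reals \times \reals$ with nonempty sections contains the graph of a function on $\reals$. It follows from $\AD_\reals$ and implies $\DC_\reals$. Under this hypothesis, the fine distinctions of the previous section disappear. One further result will be used: under $\AD$, the Moschovakis coding lemma gives a surjection of $\reals$ onto $\mathscr{P}(\kappa)$ for each $\kappa < \Theta$ (see \cite{Moschovakis}).

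\begin{theorem}\label{uniformization classification}
Assume $\ZF + \AD$ and uniformization. Let $\kappa < \Theta$ be an infinite cardinal.

(1) Suppose $\lambda \leq \kappa$ is a limit cardinal of uncountable cofinality. The sets $W_F$, for $F : \reals \rightarrow \lambda$ with cofinal range, all have the same cardinality $\mathfrak{s}_\lambda$. It is absorbing, and $|\reals \times \delta| < \mathfrak{s}_\lambda < |\reals \times \lambda|$ for all $\delta < \lambda$.

(2) The nonzero absorbing cardinalities below $|\reals \times \kappa|$ are exactly the $|\reals \times \lambda|$ for infinite cardinals $\lambda \leq \kappa$ and the $\mathfrak{s}_\lambda$ for limit cardinals $\lambda \leq \kappa$ of uncountable cofinality.
\end{theorem}

\begin{proof}
(1) Functions $F : \reals \rightarrow \lambda$ with cofinal range exist because $\lambda < \Theta$. Each is reduced, since $F$ is bounded below $\lambda$ on every countable set. So $W_F$ is absorbing. Let $G$ be another such function. By uniformization, there is an $f : \reals \rightarrow \reals$ with $F(r) \leq G(f(r))$ for all $r$. Then $(r,\alpha) \mapsto (r,(f(r),\alpha))$ injects $W_F$ into $\reals \times W_G \approx W_G$. By symmetry, $W_F \approx W_G$.

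A wellorderable subset of $W_F$ is contained in $C \times \beta$ for some countable $C \subseteq \reals$ and some $\beta < \lambda$. So $\lambda$ does not inject into $W_F$, and $\mathfrak{s}_\lambda < |\reals \times \lambda|$. If $\omega \leq \delta < \lambda$, then $\delta^+ < \lambda$ injects into a section of $W_F$. By absorption, $|\reals \times \delta^+| \leq \mathfrak{s}_\lambda$. Since $\delta^+$ does not inject into $\reals \times \delta$, one has $|\reals \times \delta| < \mathfrak{s}_\lambda$.

(2) The listed cardinalities are absorbing. Conversely, let $F : \reals \rightarrow \kappa + 1$ be reduced and not identically $0$. Fix a surjection $\pi : \reals \rightarrow \mathscr{P}(\kappa \times \kappa)$. Uniformize the relation which holds of $(r,s)$ when $\pi(s)$ is a bijection of $F(r)$ with $|F(r)|$. This shows that $W_F \approx W_G$, where $G(r) = |F(r)|$. In particular, $W_G$ is absorbing. Let $\lambda = \sup G$, which is a cardinal. Then $W_G \subseteq \reals \times \lambda$.

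If $\lambda \leq \omega$, then $W_G \approx \reals \approx \reals \times \omega$. Suppose $\lambda > \omega$. If $\lambda$ is a value of $G$, then $\lambda$ injects into $W_G$. The same is true if $\lambda$ is not a value and has countable cofinality: by $\AC^\reals_\omega$, choose reals $r_n$ with $\sup_n G(r_n) = \lambda$, and send $\alpha < \lambda$ to $(r_n,\alpha)$ for the least $n$ with $\alpha < G(r_n)$. In both cases, absorption gives $W_G \approx \reals \times \lambda$. In the remaining case, $\lambda$ is a limit cardinal of uncountable cofinality and $G : \reals \rightarrow \lambda$ has cofinal range. So $|W_G| = \mathfrak{s}_\lambda$.
\end{proof}

Together with Theorem \ref{classification}, this lists every cardinality below $|\reals \times \kappa|$ under $\AD_\reals$ for $\kappa < \Theta$. Taking $\kappa = \omega_1$ recovers the four uncountable cardinalities of \cite{Woodin} and \cite{CJ-Applications}. No explicit list is claimed under $\AD_\reals$ for $\kappa \geq \Theta$, although Theorems \ref{absorbing wellordered} and \ref{classification} apply there as well.

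By a theorem of Woodin (\cite{CK} Section 3.1), a model of $\ZF + \AD^+ + V = L(\mathscr{P}(\reals))$ either satisfies $\AD_\reals$ or has the form $L(J,\reals)$ for a set of ordinals $J$. Thus in every natural model of $\AD^+$ and for every $\kappa < \Theta$, the cardinalities below $|\reals \times \kappa|$ are completely described by Theorem \ref{classification} and one of Theorems \ref{local classification} and \ref{uniformization classification}.

\end{document}
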